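# Minimum Sum Vertex Cover: beyond 16/9, and hardness on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized $(5/3+\varepsilon)$-approximation for Minimum Sum Vertex Cover. The previous best ratio was $16/9$, which is also the integrality gap of the natural linear program. We then prove that the problem is NP-hard on trees, answering a long-standing question. Under the Exponential Time Hypothesis (ETH), its complexity on trees is $2^{\Theta(n^{1/3}\log n)}$. Finally, we give an efficient approximation scheme for every class of graphs excluding a fixed minor.

## 1. Introduction

An ordering $\pi:V\to\{1,\dots,n\}$ of a graph covers the edge $uv$ at time $\min(\pi(u),\pi(v))$. Minimum Sum Vertex Cover (MSVC) asks for an ordering that minimizes the sum of the cover times. We write OPT for this minimum.

**Known approximation results.** Feige, Lovász and Tetali [9] showed that the greedy ordering is a 4-approximation, gave an LP-based 2-approximation, and proved APX-hardness. Barenholz, Feige and Peleg [7] obtained the ratio $1.999946$. Bansal, Batra, Farhadi and Tetali [5] obtained $16/9$ and proved a matching integrality gap for the natural LP. This has remained the best ratio (see [8]). Under the Unique Games Conjecture, no ratio below $1.0748$ is achievable [15].

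**Known structural results.** MSVC is polynomial-time solvable on caterpillars and split graphs [13]. It is fixed-parameter tractable in the vertex cover number and in the size of a clique modulator [3]. Aute, Köhler and Panolan [2] treat cluster and split modulators.

The obstacle to the standard width parameters has been that the complexity on trees was unknown [13, 3, 8]. Biniaz, De Carufel, Maheshwari, Odak and Smid [8] proved NP-hardness on planar graphs. They also gave a $2^{O(\sqrt n\log n)}$-time algorithm for minor-free graphs, which include trees.

**New results.**

**Theorem 1.** For every $\varepsilon>0$ there is a randomized polynomial-time algorithm that, on any graph, returns an ordering of expected cost at most $(5/3+\varepsilon)\,\mathrm{OPT}$.

**Theorem 2.** MSVC is NP-hard on trees of depth three. Under ETH it cannot be solved on such trees in time $2^{o(n^{1/3}\log n)}$. It can be solved on all forests in time $2^{O(n^{1/3}\log n)}$.

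In particular, MSVC is NP-hard for constant treewidth, pathwidth, treedepth, clique-width and feedback vertex number.

**Theorem 3.** On graphs excluding a fixed minor, MSVC has a $(1+\varepsilon)$-approximation running in time $f(\varepsilon)\,n^{O(1)}$.

Section 2 reduces approximation to an additive-error problem and proves Theorem 3. Sections 3 and 4 prove Theorem 1. The algorithm combines the kernel and $\alpha$-point rounding of [5] with a random hyperplane [10], and it uses conditioning [6, 12] to obtain concentration. Section 5 proves Theorem 2 and can be read independently.

Throughout, $y_+=\max(y,0)$.

## 2. Additive error suffices

In this section and the next, a graph may have loops, possibly several at one vertex. A loop at $v$ is covered at time $\pi(v)$. The number $m$ counts both edges and loops.

**Lemma 4.** Let $\mathcal G$ be a subgraph-closed class and let $\rho\ge1$. Suppose that for every $\delta>0$ an algorithm finds an ordering of expected cost at most $\rho\,\mathrm{OPT}+\delta nm$ on graphs of $\mathcal G$ with loops added. Then for every $\varepsilon>0$, polynomially many calls to it with $\delta=\delta(\varepsilon)$ give expected cost at most $(\rho+\varepsilon)\mathrm{OPT}$ on $\mathcal G$.

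*Proof.* Fix a large integer $\Lambda$, and put $L=\Lambda^2$ and $K=2^L$. Let $t_e$ be the cover time of $e$ in the greedy ordering, so $\sum_e t_e\le4\,\mathrm{OPT}$.

We use a shifting argument in the style of Baker [4]. For a shift $j\in\{0,\dots,L-1\}$, let
$$b_i=2^{iL+j},\qquad E_i=\{e:b_{i-1}<t_e\le b_i\}\qquad(i\in\mathbb Z).$$
As $j$ varies, the value $b_{i-1}$ belonging to a fixed edge $e$ runs through $L$ distinct powers of two below $t_e$. These sum to less than $2t_e$. We can therefore choose $j$ with
$$\sum_i b_{i-1}|E_i|\le 8\,\mathrm{OPT}/\Lambda^2. \tag{1}$$
Let $\mathrm{OPT}_i$ be the optimum of $(V,E_i)$. Then $\sum_i\mathrm{OPT}_i\le \mathrm{OPT}$.

Fix a nonempty $E_i$. The set $C$ of vertices with greedy position at most $b_i$ covers $E_i$. To *truncate* an ordering, keep its first $\Lambda b_i$ vertices and append the missing vertices of $C$. The result has length at most $(\Lambda+1)b_i$. Each cover time in $E_i$ grows by a factor of at most $1+1/\Lambda$.

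Let $\eta=1/(K\Lambda(\Lambda+1))$. Let $W$ consist of $C$ and all vertices of $E_i$-degree greater than $\eta|E_i|/b_i$. Then $|W|\le(1+2/\eta)b_i$. Form a graph $H$ on $W$ from $E_i$, turning each edge that leaves $W$ into a loop.

Truncate an optimal ordering of $(V,E_i)$ and delete the vertices outside $W$. The deletion delays at most $\Lambda\eta|E_i|$ edges, and each of them is still covered by time $(\Lambda+1)b_i$. Hence
$$\mathrm{OPT}(H)\le(1+1/\Lambda)\mathrm{OPT}_i+b_{i-1}|E_i|.$$
Run the given algorithm on $H$ with $\delta=1/(K(1+2/\eta))$. Its additive error is at most $b_{i-1}|E_i|$. Truncate its output.

Concatenate these sequences in increasing order of $i$, delete repetitions, and append any unused vertices. The sequences before the $i$th have total length at most $2(\Lambda+1)b_{i-1}$. The expected cost is therefore at most
$$\rho(1+1/\Lambda)^2\,\mathrm{OPT}+O(\rho+\Lambda)\sum_i b_{i-1}|E_i|.$$
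By (1), this is $(1+O(1/\Lambda))\rho\,\mathrm{OPT}$. ∎

**Proof of Theorem 3.** We verify the hypothesis of Lemma 4 with $\rho=1$. Let $k=\lceil3/\delta\rceil$.

Graphs excluding a fixed minor have balanced separators of size $O(\sqrt n)$ that can be found in polynomial time [1]. Applying this recursively, as in [11], gives a set $X$ of at most $n/k$ vertices such that all components of $G-X$ have size at most a constant $c=c(k)$. If $n<k^2c$, use exhaustive search.

Otherwise, consider an LP in which each component chooses a distribution over labelings of its vertices by times in $\{n/k,2n/k,\dots,n\}$. For each such time $t$, the expected total number of labels at most $t$ must be at most $t$. Each edge or loop inside a component costs its least label. Rounding up the positions of an optimal ordering shows that the LP value is at most $\mathrm{OPT}+nm/k$.

Only $k$ constraints link the components, so a basic optimal solution has at most $k$ fractional components. Place these components and $X$ first, followed by the other vertices sorted by label. The cost is at most
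$$\mathrm{OPT}+nm/k+(n/k+kc)m\le\mathrm{OPT}+\delta nm.\qquad∎$$

## 3. The approximation algorithm

Fix an integer $k\ge2$. We find an ordering of expected cost at most $\frac53\mathrm{OPT}+5nm/k$. By Lemma 4, this proves Theorem 1. We may assume $n\ge k^4$, since otherwise exhaustive search applies.

**Step 1: relaxation.** Let $\Omega=\{n/k,2n/k,\dots,n\}$ and $\ell=k^9$. We use the Lasserre relaxation for variables $T_v\in\Omega$. A solution is a consistent family of distributions on all sets of at most $\ell+2$ variables. After conditioning on any values of at most $\ell$ variables, we require that:

- the matrix with entries $\Pr[T_u=t,\,T_v=t']$, indexed by $(u,t)$ and $(v,t')$, is positive semidefinite;
- $\sum_v\Pr[T_v\le t]\le t$ for all $t\in\Omega$, and hence for all $t>0$.

We minimize $\sum_{uv\in E}\mathbb E\min(T_u,T_v)$. This is a polynomial-size semidefinite program of value at most $\mathrm{OPT}+nm/k$. As usual, we ignore the arbitrarily small error made in solving it.

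**Step 2: conditioning** [6, 12]. Choose $i\in\{0,\dots,\ell-1\}$ uniformly. Choose $i$ independent uniform vertices, sample their values, and condition on them. This preserves the objective in expectation. By the chain rule, the mutual information $I(T_u;T_v)$ is now at most $(\ln k)/\ell$ on average over $u$, $v$ and the conditioning. From here on we use the conditioned solution.

**Step 3: vectors.** Let $x_v(t)=\Pr[T_v\le t]$. Given $T_v$, let $U_v$ be uniform on $(x_v(T_v^-),x_v(T_v)]$, using independent randomness for each vertex. Then $U_v$ is uniform on $[0,1]$, and $T_v\le t$ exactly when $U_v\le x_v(t)$. Put
$$f_v=\mathbb E[\operatorname{sgn}(U_v-\tfrac12)\mid T_v],\qquad \rho_{uv}=\mathbb E[f_uf_v].$$
The matrix $(\rho_{uv})$ is positive semidefinite with diagonal entries at most 1. Raising the diagonal to 1 gives unit vectors with inner products $\rho_{uv}$ for $u\ne v$.

**Step 4: rounding.** Split the vectors by a random hyperplane. On one side choose $\alpha_v$ uniformly from $[0,\frac12]$, and on the other side uniformly from $[\frac12,1]$. These choices are independent given the hyperplane.

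For a function $y$, write $\bar y(t)=\frac1t\int_0^t y$ for its running average. Define
$$z_v=x_v+\bar x_v,\qquad \tau_v=\min\{t:z_v(t)\ge\alpha_v\}.$$
Output the vertices sorted by $\tau_v$.

The main estimate is the following lemma, proved in Section 4.

**Lemma 5.** For all $u,v$, we have $\mathbb E\min(\tau_u,\tau_v)\le\frac{10}9\,\mathbb E\min(T_u,T_v)$.

**Proof of Theorem 1.** Let $N(t)=|\{v:\tau_v\le t\}|$. Each $\alpha_v$ is uniform on $[0,1]$, so for every outcome of Step 2,
$$\mathbb E N(t)\le\sum_v z_v(t)\le t+t/2.$$

Distinct vertices $u,v$ lie on the same side of the hyperplane with probability $\frac12+\frac1\pi\arcsin\rho_{uv}$. The indicators of $\tau_u\le t$ and $\tau_v\le t$ therefore have covariance at most $|\rho_{uv}|/4$.

The $f_v$ have mean zero and are bounded by 1, so Pinsker's inequality gives $|\rho_{uv}|\le\sqrt{2I(T_u;T_v)}$. Averaged over Step 2, the variance of $N(t)$ is thus at most
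$$\frac n4+\frac{n^2}4\sqrt{\frac{2\ln k}{\ell}}\le \frac{n^2}{k^4}.$$
Hence $\Xi=\sum_{t\in\Omega}(N(t)-3t/2)_+$ has expectation at most $n/k$.

Every $\tau_v$ is at most $n$. Rounding $\tau_v$ up to $\Omega$ shows that $v$ has position at most $\frac32(\tau_v+n/k)+\Xi$. By Lemma 5, the expected cost is at most
$$\frac32\cdot\frac{10}9\Big(\mathrm{OPT}+\frac{nm}k\Big)+\frac{5nm}{2k}\le\frac53\mathrm{OPT}+\frac{5nm}k.\qquad∎$$

## 4. Proof of Lemma 5

For $u=v$ the claim follows from $z_v\ge x_v$. Fix $u\ne v$ and put
$$T=\min(T_u,T_v),\qquad S(t)=\Pr[T>t],\qquad p=\Pr[U_u>\tfrac12,\ U_v>\tfrac12]\in[0,\tfrac12].$$
Then $\mathbb ET=\int_0^\infty S$ and $\rho_{uv}=4p-1$. So $u$ and $v$ lie on the same side of the hyperplane with probability
$$q(p)=\tfrac12+\tfrac1\pi\arcsin(4p-1).$$

The proof balances two effects. If $p$ is small, the hyperplane usually separates $u$ and $v$. If $p$ is large, the relaxation can cover the edge only by scheduling well over half of one endpoint, and this also helps the rounding.

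### 4.1 Reduction to three estimates

Let $d_u=\frac12-x_u$ and $r_u=1-z_u=d_u+\bar d_u$, and define $d_v,r_v$ likewise. We use the following functions of $t$:
$$s=d_u+d_v,\qquad \Delta=d_u-d_v,\qquad h=(-d_u)_++(-d_v)_+,$$
$$a=\bar s,\qquad \sigma=\bar S,\qquad R=r_u+r_v=a+s.$$
Since $S=\Pr[U_u>x_u,\ U_v>x_v]$, union bounds give
$$S\ge s,\qquad S\ge p-h. \tag{2}$$

Let $t^*$ be the first time at which $\min(r_u,r_v)\le0$. Then $\min(\tau_u,\tau_v)\le t^*$ always. On $(0,t^*)$ we have $0<R\le2$. As $s$ is nonincreasing, $s\le a$, and so $0<a\le\sigma\le1$ on this interval.

For $t<t^*$, the probability that $\tau_u>t$ is $(2r_u-1)_+$ on one side of the hyperplane and $\min(1,2r_u)$ on the other. Given that $u$ and $v$ are separated, both times exceed $t$ with probability
$$A=\begin{cases}0&\text{if } r_u,r_v\le\frac12,\\ r_u(2r_v-1)&\text{if } r_u\le\frac12\le r_v\ \text{(and symmetrically)},\\ R-1&\text{if } r_u,r_v\ge\frac12.\end{cases}$$
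Given that they are not separated, the probability is $2r_ur_v-A$. Note that $(R-1)_+\le A\le r_ur_v$.

Thus $\mathbb E\min(\tau_u,\tau_v)=J(q(p))$, where
$$J(q)=\int_0^{t^*}\big[2q\,r_ur_v+(1-2q)A\big]\,dt$$
is affine and nondecreasing in $q$. We will prove three estimates.

- **(a)** $J(0)\le1.03\,\mathbb ET$.
- **(b)** If $p\le\frac14$, then $J(\frac12)\le(1+\gamma_p)\,\mathbb ET$, where $\gamma_p=(\frac12-p)^2+\frac p{25}$.
- **(c)** If $p\ge\frac14$, then $J(2p)\le\frac{10}9\,\mathbb ET$.

These imply the lemma. On $[\frac14,\frac12]$ the function $q(p)$ is convex and agrees with $2p$ at the endpoints. So $q(p)\le2p$ there, and (c) applies.

On $[0,\frac14]$ the function $q(p)$ is concave and at most $\frac12$. Its tangent at $p=\frac18$ gives
$$2q(p)\le\tfrac23+\tfrac{16}{\pi\sqrt3}(p-\tfrac18)\le0.3+3p.$$
Since $J(q)=2qJ(\frac12)+(1-2q)J(0)$, estimates (a) and (b) give
$$J(q(p))/\mathbb ET\le1.03+(0.3+3p)(0.22-0.96p+p^2).$$
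The product equals $0.066+0.372p-2.58p^2+3p^3$. Its maximum on $[0,\frac14]$ is $0.0808\ldots$, attained at $p=0.0845\ldots$. The ratio is therefore below $1.111<10/9$.

### 4.2 Proof of (a)

Let $\psi(y)=\frac12(y-\frac12)_+^2$ for $y\le\frac32$, and $\psi(y)=y-1$ for $y\ge\frac32$. This function is convex and nondecreasing. We have $A\le\psi(R)$, using the AM–GM inequality in the middle case.

Also $R\le S+\sigma=\mathbb E\,\phi(t/T)$, where $\phi(y)=2$ for $y<1$ and $\phi(y)=1/y$ for $y\ge1$. Jensen's inequality gives
$$J(0)\le\mathbb ET\cdot\Big(1+\int_1^2\tfrac12\big(\tfrac1y-\tfrac12\big)^2dy\Big)=\Big(\frac{11}8-\frac{\ln2}2\Big)\mathbb ET<1.03\,\mathbb ET.$$

### 4.3 A potential argument

Let $q\in[\frac12,1]$ satisfy $2q(1-p)\le1$. This holds in both (b) and (c). Put
$$M=\min(R,2-R),\qquad F=(R-1)_++\tfrac q2(M^2-\Delta^2).$$
Call a time $t<t^*$ *late* if $S(t)<p$.

**Lemma 6.** Let $\gamma\ge0$, and let $g\ge0$ be nondecreasing and continuously differentiable on $[0,1]$. Suppose that

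1. $\frac q2(1-y)(y-p)+g(y)\le\gamma y$ for all $y\in[p,1]$;
2. $F\le(1+\gamma)S+g'(a)(a-s)-g(a)$ at all late times.

Then $J(q)\le(1+\gamma)\,\mathbb ET$.

*Proof.* We have $A\ge(R-1)_+$ and $4r_ur_v=R^2-(\Delta+\bar\Delta)^2$. Hence the integrand of $J(q)$ is at most
$$(R-1)_++\tfrac q2\big(M^2-(\Delta+\bar\Delta)^2\big).$$
Running averages satisfy $t\bar y'=y-\bar y$, and therefore
$$(t\bar y^2)'=2y\bar y-\bar y^2. \tag{3}$$
It follows that $(\Delta+\bar\Delta)^2=\Delta^2+(t\bar\Delta^2)'+2\bar\Delta^2$. Integrating gives $J(q)\le\int_0^{t^*}F$.

Let $t_1>0$ be the first late time, or $t^*$ if there is none. We claim that before $t_1$,
$$F\le S+\tfrac q2(\sigma-S)^2.$$
The expression $(R-1)_++\frac q2M^2$ is nondecreasing in $R\in[0,2]$, so we may replace $R$ by $S+\sigma$. After subtracting the claimed bound, what remains is
$$S(2q\sigma-1)\ \text{ if } S+\sigma\le1,\qquad (1-\sigma)\big(2q(1-S)-1\big)\ \text{ otherwise}.$$
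Both are nonpositive because $S\ge p$ and $2q(1-p)\le1$. This proves the claim.

Put $y=\sigma(t_1)\in[p,1]$. Before $t_1$ we have $S^2\le(1+p)S-p$, so (3) gives
$$\int_0^{t_1}(\sigma-S)^2=\int_0^{t_1}S^2-t_1y^2\le t_1(1-y)(y-p).$$

Next, $g'(a)(a-s)-g(a)=-(t\,g(a))'$ and $a(t_1)\le y$. So condition 2 gives
$$\int_{t_1}^{t^*}F\le(1+\gamma)\int_{t_1}^{t^*}S+t_1g(y).$$
Add the bounds for the two intervals and apply condition 1, noting that $t_1y=\int_0^{t_1}S$. ∎

At a late time, name the endpoints so that $d_u\le d_v$. By (2), $h\ge p-S>0$. There are two possibilities:

- *Type 1:* $d_u<0\le d_v$ and $h=-d_u$.
- *Type 2:* $d_u,d_v<0$ and $h=-s$.

### 4.4 Proof of (b)

Here $q=\frac12$ and $\gamma=\gamma_p$, and
$$F=\tfrac14(R^2-\Delta^2)=(\tfrac a2+d_u)(\tfrac a2+d_v).$$
Define
$$\Phi_1(y)=(\tfrac{y^2}4-p^2)_+,\qquad\Phi_2(y)=\tfrac1{16}(y^2-p^2)_+,\qquad\Phi=\max(\Phi_1,\Phi_2),$$
$$g(y)=y\int_0^y\frac{\Phi(b)}{b^2}\,db.$$
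The same formula applied to $\Phi_1$ and $\Phi_2$ gives $g_1(y)=(\frac y2-p)_+^2$ and $g_2(y)=\frac1{16}(y-p)_+^2$.

We have $\Phi=\Phi_2$ on $[p,\sqrt5\,p]$ and $\Phi=\Phi_1$ elsewhere. Direct integration gives
$$\int_0^\infty\frac{\Phi(b)-\Phi_1(b)}{b^2}\,db=\frac{7-3\sqrt5}8\,p\le\frac p{25}.$$
Hence $g(y)\le g_1(y)+py/25$, and in particular $g(1)\le\gamma$.

From $g'(y)=\Phi(y)/y+\int_0^y\Phi(b)b^{-2}\,db$ we get
$$yg'-g=\Phi,\qquad \max(g_1',g_2')\le g'\le\tfrac14+\gamma. \tag{4}$$

*Condition 1.* It suffices to show that $\big[\frac14(1-y)(y-p)+g_1(y)\big]/y\le(\frac12-p)^2$. This ratio equals
$$\tfrac14(1+p-y-p/y)\ \text{ for } y\le2p,\qquad \tfrac14\big(1-3p-p(1-4p)/y\big)\ \text{ for } y\ge2p.$$
Since $p\le\frac14$, it is nondecreasing in $y$. At $y=1$ it equals $(\frac12-p)^2$.

*Condition 2, type 1.* By (4) and $s\le S$, the right side is at least $\Phi(a)+\frac34S$.

We may assume that both factors of $F$ are positive. Their sum is at most $a+S$. The first is at most $\frac a2+S-p$, which is at most $\frac12(a+S)$. Hence
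$$F\le(\tfrac a2+S-p)(\tfrac a2+p)\le\Phi_1(a)+\tfrac34S.$$

*Condition 2, type 2.* Now $s\le S-p$, so the right side is at least $\Phi(a)+pg'(a)+\frac34S$. Also
$$F\le\tfrac14(a-p+S)^2\le\tfrac14(a-p)_+^2+\tfrac12S.$$
It remains to show that $\Phi(a)+pg'(a)\ge\frac14(a-p)^2$ for $a\ge p$. This follows from (4) and the two bounds
$$\Phi_2+pg_2'=\tfrac1{16}(a-p)(a+3p)\ge\tfrac14(a-p)^2\qquad(p\le a\le\tfrac73p),$$
$$\Phi_1+pg_1'=\tfrac14a^2+\tfrac12pa-2p^2\ge\tfrac14(a-p)^2\qquad(a\ge\tfrac94p).$$

### 4.5 Proof of (c)

Take $q=2p$, $\gamma=\frac19$ and $g(y)=\frac7{64}y^3$.

*Condition 1.* Use $p(y-p)\le y^2/4$. After division by $y$, the left side is at most $\frac y4-\frac9{64}y^2\le\frac19$.

*Condition 2.* Let $Y=(M^2-\Delta^2)_+\in[0,1]$. By (2), $p\le S+h$ and $S\ge s_+$. Therefore
$$F-S\le X:=(R-1)_++(s_++h)Y-s_+.$$
It suffices to prove
$$X\le L:=\tfrac19s_++\tfrac7{64}a^2(2a-3s).$$

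**Suppose $s\le0$.** Then $R\le1$. In type 1 we have $d_v\le h$, so
$$X\le h(a^2-4h^2)_+\le a^3/(3\sqrt3).$$
In type 2 we have $h<a$, so $X\le h(a-h)^2\le4a^3/27$. Both bounds are at most $\frac7{32}a^3\le L$.

**Suppose $s>0$.** Then the time has type 1 and $s<\frac12$. Put $w=|\Delta|=s+2h$. We claim that
$$\tfrac12(w+s)(M^2-w^2)\le\tfrac15M^2(M+2s).$$
For fixed $w$ and $M$, this is linear in $s\in[0,w]$. At $s=0$ it follows from $\frac12w(M^2-w^2)\le M^3/(3\sqrt3)$. At $s=w$ it follows from $\frac35wM^2-w^3\le2M^3/(5\sqrt5)$. Hence
$$X\le X':=(R-1)_++\tfrac15M^2(M+2s)-s.$$

Fix $a$, put $b=1-a$, and regard $X'$ and $L$ as functions of $s\ge0$. The function $L$ is linear. On $[0,b]$, the function $X'=\frac15(a+s)^2(a+3s)-s$ is convex.

For $s\ge b$ we have $M=1+b-s\le1$ and $M(M+2s)=(1+b)^2-s^2\le1+2b$. Thus
$$X'\le-b+\tfrac15(M+2b)=\tfrac15(1-2b-s).$$
This bound is linear in $s$ and exact at $s=b$. So three points remain to be checked.

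- At $s=0$: $X'=a^3/5\le\frac7{32}a^3=L$.
- At $s=b$:
$$L-X'=\tfrac3{160}-cb+\tfrac{21}{16}b^2-\tfrac{35}{64}b^3,\qquad c=\tfrac{63}{64}-\tfrac{32}{45}<0.2733.$$
For $b\le\frac12$ this is at least $\frac3{160}-cb+b^2$, which is positive because $c^2<\frac3{40}$. For $b\ge\frac12$ it is at least $b(\frac{49}{128}-c)>0$.
- At $s=\frac12$: we need $(2a-\frac32)(\frac15-\frac7{64}a^2)\le\frac1{18}$. The left side is nonpositive for $a\le\frac34$. On $[\frac34,1]$ its derivative is $\frac25-\frac{21}{64}(2a^2-a)>0$. At $a=1$ it equals $\frac{29}{640}<\frac1{18}$.

This proves (c), and with it Lemma 5. ∎

## 5. Trees: proof of Theorem 2

### 5.1 MSVC as norm minimization

An *assignment* gives each edge to one of its endpoints. The *load* $\ell(v)$ is the number of edges given to $v$. The *profile* of an assignment is the vector $N$ with $N_j=|\{v:\ell(v)\ge j\}|$ for $j\ge1$.

The cost of an ordering $\pi$ is the minimum of $\sum_v\pi(v)\ell(v)$ over assignments. For a fixed assignment, this sum is minimized exactly by the orderings of nonincreasing load, and the minimum is $\sum_j\binom{N_j+1}2$. Since $\sum_jN_j=m$,
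$$\mathrm{OPT}=\tfrac12\big(m+\min\|N\|_2^2\big). \tag{5}$$

We use one **exchange rule**: moving an edge from $u$ to $v$ does not increase $\|N\|_2^2$ if $\ell(v)\ge\ell(u)-1$. Indeed, either $N$ is unchanged, or one unit moves from $N_{\ell(u)}$ to the strictly smaller entry $N_{\ell(v)+1}$.

### 5.2 The source problem

An instance of *Vector Sum* consists of:

- positive integers $k,W,K$ with $W,K\le k$;
- vectors $w_1,\dots,w_M\in\mathbb Z_{\ge0}^k$, each with coordinate sum $W$, whose total is at most $k$ in every coordinate (so $M\le k^2$);
- a target $b\in\{0,\dots,k\}^k$ with coordinate sum $KW$.

The question is whether some subfamily of the vectors sums to $b$. Any such subfamily has exactly $K$ members.

**Lemma 7.** Vector Sum is NP-hard. Under ETH it has no $2^{o(k\log k)}$-time algorithm.

*Proof.* Partition into Triangles on $U$-vertex graphs of maximum degree four is NP-hard, and under ETH it has no $2^{o(U)}$-time algorithm [14]. Each vertex lies in at most six triangles. We may assume that each vertex lies in at least one, and that $U$ is large.

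Let $g=\lfloor\frac12\log_{14}U\rfloor$. Split the vertices into groups of size $g$ and the triangles into $K$ blocks of size $g$, allowing one smaller group and one smaller block.

Encode a vertex set $Q$ by a vector $c(Q)$ with one coordinate per group. The $j$th vertex of a group, for $0\le j<g$, contributes $7^j$ to that group's coordinate. For a family $\mathcal A$ of triangles, let $c(\mathcal A)$ be the sum of their codes. No carries occur in base 7, so $\mathcal A$ partitions $V$ exactly when $c(\mathcal A)=c(V)$.

Put $W=3g7^g$. For each block $\mathcal B$ let $\beta_{\mathcal B}=W-\|c(\mathcal B)\|_1>0$. For each $\mathcal A\subseteq\mathcal B$, create the vector
$$\big(c(\mathcal A),\ c(\mathcal B\setminus\mathcal A),\ \beta_{\mathcal B}\,e_{\mathcal B}\big),$$
whose third part has one coordinate per block. With $\mathcal T$ the family of all triangles, the target is
$$\big(c(V),\ c(\mathcal T)-c(V),\ (\beta_{\mathcal B})_{\mathcal B}\big).$$

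The third part forces exactly one vector to be chosen per block, so the two instances are equivalent. The dimension is $k=\Theta(U/\log U)$. The number $W$, all coordinate totals and all target entries are at most $3g14^g\le3g\sqrt U\le k$. ∎

### 5.3 The reduction

We build a forest and a vector $Z$ so that the minimum in (5) is at least $\|Z\|_2^2$, with equality exactly for yes-instances.

**Gadgets.** Let $D=4k+4$. For each input vector $w$, create a *centre* adjacent to $D$ *ports*. Attach leaves to the ports so that:

- for each $i\le k$, there are $w(i)$ ports of degree $i+2$ and $w(i)$ ports of degree $2k+3-i$;
- the other $D-2W$ ports have degree 2.

All port degrees are at most $D/2$. By the exchange rule, we need only consider assignments in which the attached leaves have load zero.

A gadget is *full* if its centre has load $D$, and *empty* if its centre has load 0. Let $N^0\in\mathbb Z^D$ be the total profile of the gadgets when all are full. Emptying the gadget of $w$ adds the vector
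$$-\mathbf 1+(D-2W)e_2+\sum_i w(i)(e_{i+2}+e_{2k+3-i}).$$
Define
$$N^*=N^0-K\mathbf 1+K(D-2W)e_2+\sum_i b(i)(e_{i+2}+e_{2k+3-i}).$$
Emptying a set of gadgets gives the profile $N^*$ exactly when their vectors sum to $b$. To see this, compare coordinate $D$ first, and then coordinates $3,\dots,k+2$.

Put $\nu_j=N^*_j-N^*_{j+1}$, with $N^*_{D+1}=0$. In a full gadget, the vertices of load $j$, for $1\le j<D$, are the ports of degree $j+1$. Hence
$$\nu_1\le k^2D,\qquad\nu_2\le2kD,\qquad\nu_j\le2k\ \ (3\le j<D),\qquad\nu_D\le M. \tag{6}$$

**The vector $Z$.** Set
$$Z_{D+1}=0,\qquad Z_j=M+2k(D-j)\ \ (3\le j\le D),\qquad Z_2=Z_3+2kD.$$
Choose $Z_1$ so that
$$\sum_{j=1}^DZ_j=\sum_{\text{ports }y\text{ of one gadget}}Z_{\deg y}. \tag{7}$$
The sum $Z_{i+2}+Z_{2k+3-i}$ does not depend on $i$. So the right side of (7) is the same for every gadget, and $\langle Z,N^*-N^0\rangle=0$.

By (7), $Z_1-Z_2$ equals the sum of $Z_{\deg y}$ over all ports except two of degree 2, minus $\sum_{j=3}^DZ_j$. Each of these $D-2$ port terms exceeds the average of $Z_3,\dots,Z_D$. At least $2k$ of them exceed it by at least $2kD$. Thus $Z_1-Z_2\ge4k^2D$.

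Together with (6), this gives $Z_j-Z_{j+1}\ge\nu_j$ for all $j\le D$.

**Padding.** For each $j\le D$, add $Z_j-Z_{j+1}-\nu_j$ disjoint stars, each consisting of a centre and $j$ leaves. We may again assume that the leaves have load zero. The stars then have total profile $Z-N^*$. The resulting forest $H$ has $\sum_jZ_j\le DZ_2=O(k^3)$ edges.

**Lemma 8.** Every assignment of $H$ in which the added leaves have load zero satisfies $\langle Z,N-Z\rangle\ge0$. Equality holds only if every gadget is full or empty.

*Proof.* If all gadgets are full, then $N-Z=N^0-N^*$ and the inner product is zero. Suppose we change one gadget so that its centre has load $r$, and a set $P$ of $D-r$ ports take their edges to the centre. The inner product increases by
$$\sum_{y\in P}Z_{\deg y}-\sum_{j=r+1}^DZ_j.$$

- For $r=0$ this is zero, by (7).
- For $r=1$ it equals $Z_1-Z_{\deg y}>0$, where $y$ is the port outside $P$.
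- For $2\le r<D$ it is positive. Every term of the first sum is at least $Z_{D/2}$, while the terms of the second sum have average below $Z_{D/2}$.

The contributions of different gadgets add. ∎

By Lemma 8,
$$\|N\|_2^2=\|Z\|_2^2+2\langle Z,N-Z\rangle+\|N-Z\|_2^2\ge\|Z\|_2^2.$$
Equality holds exactly when $N=Z$. By Lemma 8 again, this happens exactly when every gadget is full or empty and the vectors of the empty gadgets sum to $b$. By (5), $\mathrm{OPT}(H)$ therefore decides the Vector Sum instance.

**Making a tree.** Add a root adjacent to all gadget and star centres and to $D$ new leaves. This gives a tree $H'$ of depth three.

By the exchange rule, we may give the root its $D$ leaf edges. All other vertices have degree at most $D+1$, so we may then give the root all its remaining edges. The root now has the largest load and can be placed first. Hence
$$\mathrm{OPT}(H')=|E(H')|+\mathrm{OPT}(H).$$

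The tree has $n=O(k^3)$ vertices, so $n^{1/3}\log n=O(k\log k)$. Lemma 7 gives both hardness claims of Theorem 2.

### 5.4 The matching algorithm

Let $G$ be a forest with $n\ge2$ vertices, and put $\theta=\lceil n^{1/3}\rceil$. Fix an optimal ordering and give each edge to its earlier endpoint. By Section 5.1, the loads are nonincreasing along the ordering.

For an offset $o\in\{2\theta,\dots,3\theta-1\}$, divide the nonnegative integers into the *bands*
$$[0,o),\quad[o,o+\theta),\quad[o+\theta,o+2\theta),\ \dots$$

**Lemma 9.** For some offset, all but $O(\theta)$ vertices have their load in the same band as their degree.

*Proof.* A vertex of degree below $2\theta$ has both load and degree in the lowest band.

Let $X$ be the set of vertices with degree at least $2\theta$ and load below $\theta$. Each $v\in X$ has more than $\theta$ earlier neighbours. Moving $v$ to the front covers its edges at time 1 and delays every other edge by at most 1. By optimality, the positions of the earlier neighbours of $v$ therefore sum to at most $m<n$.

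The edges from $X$ to earlier neighbours form a forest with at least $\theta|X|$ edges. So they have at least $(\theta-1)|X|$ distinct endpoints outside $X$. Summing the positions of these endpoints gives
$$\tfrac12\big((\theta-1)|X|\big)^2\le n|X|,$$
and hence $|X|=O(\theta)$.

Call a vertex *big* if its degree is at least $\theta$, and let $h(v)$ count the big neighbours of $v$. There are at most $2n/\theta$ big vertices and they induce a forest, so $\sum_{v\text{ big}}h(v)\le4n/\theta$.

Let $v\notin X$ have degree at least $2\theta$. Its load is at least $\theta$, so all its earlier neighbours are big. Thus $\deg v-h(v)\le\ell(v)\le\deg v$, and at most $h(v)$ offsets separate $\ell(v)$ from $\deg v$. By averaging, some offset does so for at most $4n/\theta^2=O(\theta)$ such vertices. ∎

The algorithm guesses the offset, the exceptional vertices and the bands of their loads. There are $n^{O(\theta)}$ guesses, and each prescribes a band for every vertex. Give each edge between different bands to its endpoint in the higher band. For the correct guess, this agrees with the optimal assignment.

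It remains to assign the edges inside each band, keeping every load in its prescribed band. For $j$ in a given band, $N_j$ is the known number of vertices in higher bands plus the number of vertices of this band with load at least $j$. So $\|N\|_2^2$ can be minimized separately for each band.

For one band, run a dynamic program over the forest that it induces. A state records the current load of a subtree root and the histogram of the loads of the finished vertices. A band contains at most $3\theta$ values, so there are $n^{O(\theta)}$ states. Subtrees and components are combined by adding histograms.

Every feasible guess yields a valid assignment, and the correct guess yields an optimal one. Sorting by load then gives an optimal ordering. The total time is $n^{O(\theta)}=2^{O(n^{1/3}\log n)}$, which completes the proof of Theorem 2. ∎

## 6. Open problems

The approximability threshold of MSVC remains open between $1.0748$ and $5/3$. We also do not settle the two questions of [2] on fixed-parameter tractability in the size of a cluster modulator or of a split modulator.

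## References

1. N. Alon, P. Seymour, R. Thomas. A separator theorem for nonplanar graphs. *J. Amer. Math. Soc.* 3 (1990).
2. S. Aute, N. Köhler, F. Panolan. Parameterized algorithms for minimum sum vertex cover on dense graphs. arXiv:2611.34312 (2026).
3. S. Aute, F. Panolan. Parameterized algorithms for minimum sum vertex cover. *Theoret. Comput. Sci.* (2025). arXiv:2401.05085.
4. B. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM* 41 (1994).
5. N. Bansal, J. Batra, M. Farhadi, P. Tetali. On min sum vertex cover and generalized min sum set cover. *SIAM J. Comput.* 52 (2023).
6. B. Barak, P. Raghavendra, D. Steurer. Rounding semidefinite programming hierarchies via global correlation. FOCS 2011.
7. U. Barenholz, U. Feige, D. Peleg. Improved approximation for min-sum vertex cover. Technical report, Weizmann Institute (2006).
8. A. Biniaz, J.-L. De Carufel, A. Maheshwari, S. Odak, M. Smid. Minimum sum vertex cover via minimum vertex cover. ISAAC 2026. arXiv:2609.27117.
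9. U. Feige, L. Lovász, P. Tetali. Approximating min sum set cover. *Algorithmica* 40 (2004).
10. M. Goemans, D. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. *J. ACM* 42 (1995).
11. R. Lipton, R. Tarjan. Applications of a planar separator theorem. *SIAM J. Comput.* 9 (1980).
12. P. Raghavendra, N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. SODA 2012.
13. C. Rasmussen. On efficient construction of minimum-sum vertex covers. *Graph Theory Notes of New York* LII (2007).
14. J. van Rooij, M. van Kooten Niekerk, H. Bodlaender. Partition into triangles on bounded degree graphs. *Theory Comput. Syst.* 52 (2013).
15. A. Stanković. Some results on approximability of minimum sum vertex cover. arXiv:2212.11882.
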